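\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}[1]{\mathrm{e}^{#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ketbra}[2]{|#1\rangle\langle #2|}

\begin{document}

\title{Quantum Signaling at Arbitrary Coupling: Sharp Limits in Relativistic Motion and Across Acceleration Horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The signal strength between two Unruh-DeWitt detectors is known to leading order in the coupling, and exactly for a few solvable models. We bound it for all couplings, energy gaps, local control operations and initial states. Let $K$ be the modulus of the retarded Green function, integrated against the couplings of both detectors. For $K\leq\pi/4$ the signal strength is at most $\sin 2K$, and this is the exact optimum whenever the Green function is non-negative. One of $M$ messages is decoded correctly with probability at most $\ee{2\Gamma}/M$, where $\Gamma\leq K$ is the Tsirelson norm of the Green function. This bound is sharp as well. For detectors with couplings $\lambda_A\lambda_B\leq\pi$ that signal across an acceleration horizon in (3+1)-dimensional Minkowski spacetime, the optimal signal strength is $\sin(\lambda_A\lambda_B/2)$, and at most $\lambda_A\lambda_B/(2\ln2)$ bits are transmitted in infinite time.
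\end{abstract}

\section{Introduction}

Observers who communicate through a quantum field do not have the field itself at their disposal. They reach it only through localized devices of finite coupling strength. How much they can tell each other therefore depends on their motion, on the geometry of spacetime and on the quantum fluctuations of the field. The Unruh-DeWitt detector \cite{unruh,dewitt} is a simple device model that includes all three, and Cliche and Kempf \cite{cliche} proposed to study a pair of such detectors as a quantum channel.

Jonsson \cite{jonsson} optimized this channel at leading order in perturbation theory. For initially uncorrelated detectors he found that the largest trace distance between two final states of the receiver is $|C_2|+|D_2|$, where $C_2$ and $D_2$ are Fourier integrals of the field commutator. He derived the resulting leading order capacities, and found that $|C_2|+|D_2|$ stays bounded across an acceleration horizon. This measure was later applied near black holes \cite{blackhole}, and a leading order estimator for general detector models was developed in \cite{deramon}. These results leave open what happens at strong coupling or after long interaction times, which is where reliable communication becomes possible.

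Beyond perturbation theory, the channel has been studied for particular solvable devices. Landulfo \cite{landulfo} solved it for zero-gap detectors. Instantaneous couplings give exact classical capacities \cite{tjoa} and, applied in sequence, can transmit qubits \cite{qubits,simidzija,kasprzak}. Oscillator detectors have been treated too \cite{lapponi}. Each such solution shows what one design achieves, but does not limit what a better design could achieve.

The closest general limit known to us is the non-perturbative Lieb-Robinson bound of J\"unemann et al.\ \cite{junemann} for spins coupled to a bosonic lattice. It controls commutators of spin observables by an envelope of the free propagator, but gives neither the optimal signal strength nor a capacity. Bousso's limit \cite{bousso} depends on the signal energy and the detection time, which we leave unrestricted. Limits under arbitrary local control are known for parties who interact directly through a bounded Hamiltonian \cite{bhls,clvv,kim}. They do not apply to a field, whose coupling is unbounded, retarded and noisy.

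In this article we derive limits that hold for every device with a bounded monopole moment, and we show that they are attained.

\subsection{Results and Structure of Article}

We allow the detectors to have any energy gaps, quantum memories and local control. They may be entangled with each other and with the field. Our tool is an expansion of the time evolution in the retarded Green function from sender to receiver, which treats all local effects exactly and converges at every coupling (Section \ref{sec:model}). The results involve two norms $\Gamma\leq K$ of that Green function, defined in \eqref{eq:norms}.

First, the trace distance $S$ between two final states of the receiver always obeys
\begin{equation}\label{eq:main1}
S\leq\sin\left(2\min\{K,\pi/4\}\right).
\end{equation}
When the Green function is non-negative, the right-hand side is the exact supremum over all protocols (Sections \ref{sec:gapless} and \ref{sec:general}).

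Second, $|C_2|+|D_2|$ can be exceeded even at leading order. With the detectors of \cite{jonsson} unchanged, the optimum over all initial detector states, including entangled ones, is $2\max\{|C_2|,|D_2|\}$. With local control it is $2\Gamma$. Both values come with an explicit remainder (Section \ref{sec:entangled}).

Third, the probability $P$ of correctly decoding one of $M$ equally likely messages always obeys
\begin{equation}\label{eq:main2}
P\leq \ee{2\Gamma}/M,
\end{equation}
and the Holevo information is at most $2\Gamma/\ln2$ bits (Section \ref{sec:capacity}). This includes all correlations between successive uses of the channel, whose role was raised as a question in \cite{jonsson}.

Finally, we consider an inertial receiver and a massless field in (3+1)-dimensional Minkowski spacetime (Section \ref{sec:minkowski}). There \eqref{eq:main1} is approached even in the vacuum, at every coupling, and \eqref{eq:main2} is sharp. The capacity per unit time of resting detectors is of second order in the couplings, whereas the capacities per use in \cite{jonsson} are of fourth order, up to a logarithm. Across an acceleration horizon we obtain the exact optimal signal strength and a finite limit on the total information.

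We set $\hbar=c=1$.

\section{A model of wireless quantum communication at arbitrary coupling}\label{sec:model}

This section specifies what the sender, Alice, and the receiver, Bob, are allowed to do. We then derive the expansion on which the later sections rest.

\subsection{Particle Detectors with Local Control}

Consider a free real scalar field on a globally hyperbolic spacetime with time function $t$. We work in the Fock space of a quasifree state $\ket0$ with zero mean, which we call the vacuum. Detector $d=A,B$ couples to $\phi_d(t)$, the field at time $t$ averaged over a smooth, non-negative, compactly supported profile around its worldline. We assume that the one-particle vector $\phi_d(t)\ket0$ is continuous in $t$. The interaction picture Hamiltonian is
\begin{equation}\label{eq:H}
H_I(t)=\sum_{d=A,B}\mu_d(t)\otimes\Phi_d(t),\qquad \Phi_d(t)=\lambda_d\,\chi_d(t)\,\phi_d(t).
\end{equation}
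Here $\lambda_d>0$ is the coupling constant and $\chi_d=\eta_d\,\dd\tau_d/\dd t$, with proper time $\tau_d$. The piecewise continuous function $\eta_d\in[0,1]$ sets the window, possibly infinite, in which the detector may couple. The usual two-level detector with gap $\Omega_d$ has the monopole moment
\begin{equation}\label{eq:udw}
\mu_d(t)=\ee{\ii\Omega_d\tau_d(t)}\ketbra{e_d}{g_d}+\ee{-\ii\Omega_d\tau_d(t)}\ketbra{g_d}{e_d}.
\end{equation}

We regard the worldlines, profiles, windows and coupling constants as given. A \emph{protocol} for the messages $x=1,\dots,M$ consists of the following choices.
\begin{enumerate}
\item Each party chooses a Hilbert space of any finite dimension.
\item Each party chooses a Hermitian, piecewise continuous, compactly supported $\mu_d(t)$ with $\|\mu_d(t)\|\leq1$. Alice's choice may depend on $x$.
\item The detectors and the field start in any joint state $\rho_x$ whose marginal $\rho_{BF}=\tr_A\rho_x$ on Bob and the field does not depend on $x$.
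\end{enumerate}
Energy gaps, driving fields and gates between a detector and a local memory are included, because in the interaction picture they only conjugate $\mu_d(t)$. Local measurements with feedback are included by storing their outcomes coherently. Further switching inside the window can be absorbed into $\mu_d$. The two windows need not be causally ordered.

With $U$ the time evolution generated by \eqref{eq:H}, Bob's final state is $\rho_{B,x}=\tr_{A,F}U\rho_xU^\dagger$. For $M=2$, the signal strength is the trace distance
\begin{equation}
S=\tfrac12\|\rho_{B,1}-\rho_{B,2}\|_1,
\end{equation}
and Bob's best measurement identifies a random bit with probability $P=(1+S)/2$ \cite{nc}. We write $S_{\max}$ for the supremum of $S$ over all protocols.

\subsection{The Signaling Kernel and its Norms}

The field commutator is a multiple of the identity. We define the real, locally bounded kernel $k$ by
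\begin{equation}
[\Phi_A(s),\Phi_B(t)]=\ii\,k(t,s)\quad\text{for }t>s,\qquad k(t,s)=0\quad\text{for }t\leq s.
\end{equation}
It is the retarded Green function from Alice to Bob, averaged over the profiles and multiplied by $\lambda_A\lambda_B\chi_A(s)\chi_B(t)$. The coefficients of \cite{jonsson} are
\begin{equation}\label{eq:CD}
\begin{aligned}
C_2&=\ii\iint k(t,s)\,\ee{\ii(\Omega_B\tau_B(t)-\Omega_A\tau_A(s))}\,\dd t\,\dd s,\\
D_2&=-\ii\iint k(t,s)\,\ee{-\ii(\Omega_B\tau_B(t)+\Omega_A\tau_A(s))}\,\dd t\,\dd s.
\end{aligned}
\end{equation}
We measure the size of $k$ by
\begin{equation}\label{eq:norms}
K=\iint|k(t,s)|\,\dd t\,\dd s,\qquad
\Gamma=\sup_{\mathbf u,\mathbf w}\iint k(t,s)\,\mathbf w(t)\cdot\mathbf u(s)\,\dd t\,\dd s.
\end{equation}
The supremum runs over all $n$ and all piecewise continuous, compactly supported functions with values in the unit ball of $\mathbb R^n$. We write $\Gamma_{\mathrm c}$ for the supremum restricted to $n=1$. If $k$ is read as the coefficient matrix of a Bell inequality, then $\Gamma_{\mathrm c}$ is its classical bound and $\Gamma$ is its Tsirelson bound \cite{tsirelson}.

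Clearly $\Gamma_{\mathrm c}\leq\Gamma\leq K$, and the three coincide if $k\geq0$. Step functions suffice in the suprema, so Grothendieck's inequality with Krivine's constant \cite{krivine} gives
\begin{equation}\label{eq:groth}
\Gamma\leq1.783\,\Gamma_{\mathrm c}.
\end{equation}

\subsection{Expansion of the Time Evolution in the Kernel}\label{sec:expansion}

Divide the duration of a protocol into $N$ equal consecutive intervals $I_j$. Let $\mu_{d,j}$ be the average of $\mu_d$ over $I_j$, and set
\begin{equation}
\Phi_{d,j}=\int_{I_j}\Phi_d(t)\,\dd t,\qquad A_j=\ee{-\ii\mu_{A,j}\Phi_{A,j}},\qquad B_j=\ee{-\ii\mu_{B,j}\Phi_{B,j}}.
\end{equation}
The product
\begin{equation}\label{eq:trotter}
U_N=A_NB_N\cdots A_1B_1
\end{equation}
converges strongly to $U$ (Appendix \ref{app}). Hence Bob's final states converge too, and it is enough to prove our bounds for $U_N$.

Put $k_{lj}=\int_{I_l}\dd t\int_{I_j}\dd s\,k(t,s)$ for $l>j$, and $k_{lj}=0$ otherwise. Let $\Gamma_N$ be the maximum of $\sum k_{lj}\,\mathbf w_l\cdot\mathbf u_j$ over real unit vectors. The omitted squares $I_j\times I_j$ have total area $\mathcal O(1/N)$, so
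\begin{equation}\label{eq:discrete}
\sum_{l,j}|k_{lj}|\leq K,\qquad \Gamma_N\leq\Gamma+\mathcal O(1/N).
\end{equation}

The idea is to move all of Alice's operations to the end, where they cannot affect Bob. For $l>j$ and real $u,w$, the Weyl relations give
\begin{equation}\label{eq:weyl}
\ee{-\ii w\Phi_{B,l}}\,\ee{-\ii u\Phi_{A,j}}=\ee{-\ii u\Phi_{A,j}}\,\ee{-\ii w\Phi_{B,l}}\,\ee{\ii k_{lj}wu}.
\end{equation}
Write $A_j=\sum_u A_j(u)$, where $A_j(u)$ is the projector onto the eigenvalue $u$ of $\mu_{A,j}$, multiplied by $\ee{-\ii u\Phi_{A,j}}$. Decompose $B_l$ in the same way. Alice's projectors commute with Bob's, so \eqref{eq:weyl} turns \eqref{eq:trotter} into the finite sum
\begin{equation}
U_N=\sum_{u_1,\dots,u_N}\ \sum_{w_1,\dots,w_N}\ee{\ii\sum_{l,j}k_{lj}w_lu_j}\,A_N(u_N)\cdots A_1(u_1)\,B_N(w_N)\cdots B_1(w_1).
\end{equation}
We expand the phase factor and sum over the eigenvalues again. With multi-indices $\mathbf j=(j_1,\dots,j_n)$ and $\mathbf l=(l_1,\dots,l_n)$, the result is
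\begin{equation}\label{eq:expansion}
U_N=\sum_{n=0}^\infty T_n,\qquad T_n=\frac{\ii^n}{n!}\sum_{\mathbf l,\mathbf j}k_{l_1j_1}\cdots k_{l_nj_n}\,A[\mathbf j]\,B[\mathbf l].
\end{equation}
Here $A[\mathbf j]$ is the product $U_A=A_N\cdots A_1$ with one factor $\mu_{A,j_r}$ inserted next to $A_{j_r}$ for each $r=1,\dots,n$. The operator $B[\mathbf l]$ is formed likewise from $U_B=B_N\cdots B_1$. In particular, $T_0=U_AU_B$.

Equation \eqref{eq:expansion} is a form of Wick's theorem in which only the retarded contractions from Alice to Bob are written out. We will use three of its properties.
\begin{itemize}
\item All $A[\mathbf j]$ and $B[\mathbf l]$ have norm at most one. Thus $\|T_n\|\leq K^n/n!$, however strong the local noise is.
\item The $A[\mathbf j]$ commute with every observable of Bob's device.
\item The $B[\mathbf l]$ act only on Bob and the field, and do not depend on the message.
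\end{itemize}

\section{Maximal Signal Strength and Optimal Initial States}\label{sec:signal}

In this section we show that, at all couplings,
\begin{equation}\label{eq:sandwich}
\sin\left(2\min\{\Gamma_{\mathrm c},\pi/4\}\right)\leq S_{\max}\leq\sin\left(2\min\{K,\pi/4\}\right).
\end{equation}
The two sides agree if $k\geq0$. This is the case for arbitrary worldlines if the field is massless in (2+1)- or (3+1)-dimensional Minkowski spacetime. We start with the special protocols that give the lower bound, and then prove the upper bound. Afterwards we return to leading order and optimize over entangled detector states.

\subsection{Zero-Gap Detectors}\label{sec:gapless}

If all the $\mu_d(t)$ commute, the series \eqref{eq:expansion} can be summed. For $N\to\infty$ it gives
\begin{equation}\label{eq:commuting}
U=U_AU_B\,\ee{\ii\mathcal B},\qquad \mathcal B=\iint k(t,s)\,\mu_A(s)\otimes\mu_B(t)\,\dd t\,\dd s,
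\end{equation}
which is Landulfo's solution \cite{landulfo}. Take two qubits with $\mu_A=u(s)X$ and $\mu_B=w(t)X$, where $X=\ketbra eg+\ketbra ge$ and $|u|,|w|\leq1$. Then $\mathcal B=\theta\,X\otimes X$ with $\theta=\iint k(t,s)w(t)u(s)\,\dd t\,\dd s$. Up to a phase, $U_B=\ee{-\ii X\Phi_B(w)}$, where $\Phi_B(w)=\int w(t)\Phi_B(t)\,\dd t$.

Let Alice start in an eigenstate $X=\pm1$, and Bob in $\ket g$. The factor $U_A$ does not affect Bob's final state. That state is therefore the mixture of the vectors $\ee{-\ii X(\xi\mp\theta)}\ket g$, where $\xi$ is distributed like $\Phi_B(w)$ in the initial field state. In the eigenbasis of $X$ it has diagonal entries $1/2$ and an off-diagonal entry $\frac12\langle\ee{-2\ii\xi}\rangle\ee{\pm2\ii\theta}$. Hence
\begin{equation}\label{eq:gapless}
S=\left|\langle\ee{-2\ii\Phi_B(w)}\rangle\right|\,|\sin2\theta|.
\end{equation}

By choosing and rescaling $u$ and $w$, we can give $\theta$ any value in $[0,\Gamma_{\mathrm c})$. In the vacuum, $\Phi_B(w)$ is a centered Gaussian variable. Projecting the vacuum onto an arbitrarily small spectral interval of $\Phi_B(w)$ around zero therefore gives a non-zero vector. In the corresponding field state, the first factor of \eqref{eq:gapless} is arbitrarily close to one. This proves the lower bound in \eqref{eq:sandwich}.

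\subsection{General Protocols}\label{sec:general}

For the upper bound we use the Bures angle $\Theta(\rho,\rho')=\arccos\|\sqrt\rho\sqrt{\rho'}\|_1$. It is a metric, it does not increase under partial traces, and the trace distance is at most $\sin\Theta$ \cite{nc}. For two unit vectors, it is at most the length of any curve of unit vectors that joins them.

Let $\rho_{B,\emptyset}$ be Bob's final state when Alice does not couple at all. It depends only on $\rho_{BF}$, and thus not on the message. We claim that in every protocol
\begin{equation}\label{eq:angle}
\Theta(\rho_{B,x},\rho_{B,\emptyset})\leq K.
\end{equation}

To prove this we add Alice's interactions one at a time, as in the hybrid argument of \cite{bbbv}. Let $\psi$ purify $\rho_x$, and let $\rho^{(j)}$ be Bob's marginal of
\begin{equation}
\psi^{(j)}=B_N\cdots B_{j+1}\,A_jB_j\cdots A_1B_1\,\psi.
\end{equation}
For the evolution \eqref{eq:trotter}, $\rho^{(0)}=\rho_{B,\emptyset}$ and $\rho^{(N)}=\rho_{B,x}$. Fix $j$, and put $V=B_N\cdots B_{j+1}$ and $\zeta=B_jA_{j-1}B_{j-1}\cdots A_1B_1\psi$. By \eqref{eq:weyl}, for real $z$,
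\begin{equation}
V(z):=\ee{\ii z\mu_{A,j}\Phi_{A,j}}\,V\,\ee{-\ii z\mu_{A,j}\Phi_{A,j}}=\prod_{l>j}\left(B_l\,\ee{\ii zk_{lj}\,\mu_{A,j}\otimes\mu_{B,l}}\right),
\end{equation}
with larger $l$ to the left. All factors are unitary, and $z$ now multiplies only bounded operators. Therefore $\|V'(z)\|\leq\sum_l|k_{lj}|$.

For $0\leq z\leq1$, the curve $V(z)\zeta$ runs from $\psi^{(j-1)}$ to $A_j^\dagger\psi^{(j)}$. Since $A_j$ acts only on Alice and the field, Bob's marginal of the endpoint is $\rho^{(j)}$. It follows that
\begin{equation}
\Theta(\rho^{(j)},\rho^{(j-1)})\leq\sum_l|k_{lj}|.
\end{equation}
Summing over $j$ and letting $N\to\infty$ gives \eqref{eq:angle}. The triangle inequality then yields $\Theta(\rho_{B,1},\rho_{B,2})\leq2K$. This proves \eqref{eq:main1} and completes the proof of \eqref{eq:sandwich}.

In particular, no protocol transmits a bit without error if $K<\pi/4$. For $k\geq0$, the error can be made arbitrarily small as soon as $K\geq\pi/4$.

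\subsection{Entangled Initial States at Leading Order}\label{sec:entangled}

We now take finite windows and initial states $\rho_x=\rho_{AB,x}\otimes\ketbra00$. We will find the following optimal values for the leading order signal strength.
\begin{center}
\begin{tabular}{l|cc}
 & product states & all detector states\\ \hline
fixed gaps, equation \eqref{eq:udw} & $|C_2|+|D_2|$ & $2\max\{|C_2|,|D_2|\}$\\
arbitrary local control & $2\Gamma_{\mathrm c}$ & $2\Gamma$
\end{tabular}
\end{center}
The upper left entry is the result of \cite{jonsson}. Each entry differs from the corresponding exact optimum by at most
\begin{equation}\label{eq:delta}
\delta=\ee{2K}-1-2K+2K\left(\ee{2\gamma^2}-1\right),\qquad \gamma=\sum_d\int\big\|\Phi_d(t)\ket0\big\|\,\dd t.
\end{equation}
For fixed profiles and windows, $\delta=\mathcal O(\lambda^4)$.

To obtain the remainder, let $O$ be an observable of Bob with $\|O\|\leq1$, and insert \eqref{eq:expansion} into $\langle U_N^\dagger OU_N\rangle$. The term $\langle T_0^\dagger OT_0\rangle$ equals $\tr O\rho_{B,\emptyset}$. The terms $\langle T_m^\dagger OT_n\rangle$ with $m+n\geq2$ add up to at most $\ee{2K}-1-2K$ in modulus. What remains is
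\begin{equation}
\ii\sum_{l,j}k_{lj}\,\langle U_B^\dagger U_A^\dagger\,O\,A[j]B[l]\rangle+\text{c.c.}
\end{equation}
Expand the exponentials in this expectation value in powers of the field. Each of them occurs twice, once as an adjoint. Odd orders vanish, and the zeroth order is $\langle O\mu_{A,j}\mu_{B,l}\rangle$. By Wick's theorem and the Cauchy-Schwarz inequality, the order $2r$ is bounded by $(2r-1)!!\,(2\gamma)^{2r}/(2r)!=(2\gamma^2)^r/r!$. Summing over $r\geq1$ and letting $N\to\infty$, we find
\begin{equation}
\left|\tr O(\rho_{B,x}-\rho_{B,\emptyset})-\tr\rho_{AB,x}\,\ii[O,\mathcal B_x]\right|\leq\delta,
\end{equation}
where $\mathcal B_x$ is the operator $\mathcal B$ of \eqref{eq:commuting} for the message $x$. Consequently $|S-S_2|\leq\delta$, with
\begin{equation}\label{eq:S2}
S_2=\frac12\max_{\|O\|\leq1}\tr\Big(\rho_{AB,1}\,\ii[O,\mathcal B_1]-\rho_{AB,2}\,\ii[O,\mathcal B_2]\Big)\leq\|\mathcal B_1\|+\|\mathcal B_2\|.
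\end{equation}

Suppose that $\mathcal B_1=\mathcal B_2=\mathcal B\neq0$, and that each party has a Hermitian unitary $Z_d$ which anticommutes with all $\mu_d(t)$. Then the bound in \eqref{eq:S2} is attained. Indeed, both $Z_d$ anticommute with $\mathcal B$. So $\mathcal B$ has a unit eigenvector $\zeta$ with eigenvalue $\|\mathcal B\|$, and $Z_B\zeta$ has eigenvalue $-\|\mathcal B\|$. The unit vectors
\begin{equation}
\psi_1=(\zeta+\ii Z_B\zeta)/\sqrt2,\qquad\psi_2=Z_A\psi_1
\end{equation}
have the same marginal on Bob. They are eigenvectors of $\ii[Z_B,\mathcal B]=2\ii Z_B\mathcal B$ with eigenvalues $\pm2\|\mathcal B\|$. Choosing $O=Z_B$ thus gives $S_2=2\|\mathcal B\|$.

For the detectors \eqref{eq:udw} we take $Z_d=\ketbra{e_d}{e_d}-\ketbra{g_d}{g_d}$. By \eqref{eq:CD},
\begin{equation}
\mathcal B=-\ii C_2\ketbra{g_Ae_B}{e_Ag_B}+\ii D_2\ketbra{g_Ag_B}{e_Ae_B}+\text{H.c.},
\end{equation}
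with eigenvalues $\pm|C_2|$ and $\pm|D_2|$. This proves the upper right entry of the table. For $|C_2|\geq|D_2|$, optimal states are $(\ket{e_Ag_B}\pm\ee{\ii\arg C_2}\ket{g_Ae_B})/\sqrt2$. Alice selects the sign by a local operation, and Bob measures his energy.

For general $\mu_d$ and a unit vector $\psi$, the number $\langle\psi|\mu_A(s)\otimes\mu_B(t)|\psi\rangle$ is the real inner product of $\mu_A(s)\psi$ and $\mu_B(t)\psi$. Hence $\|\mathcal B\|\leq\Gamma$. For the converse we use Tsirelson's construction \cite{tsirelson}. Given $\mathbf u,\mathbf w$ in \eqref{eq:norms}, take anticommuting Hermitian unitaries $G_1,\dots,G_{n+1}$ and set
\begin{equation}
\mu_A=\sum_{i=1}^nu_iG_i,\qquad\mu_B=\sum_{i=1}^nw_iG_i^{T},\qquad Z_A=G_{n+1},\qquad Z_B=G_{n+1}^{T}.
\end{equation}
In the standard maximally entangled state, $\langle\mu_A\otimes\mu_B\rangle=\mathbf w\cdot\mathbf u$. So $\|\mathcal B\|$ comes arbitrarily close to $\Gamma$, which proves the lower right entry.

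Finally, for product states we may replace $\mu_A(s)$ in \eqref{eq:S2} by its expectation value. Then $\mathcal B_x$ becomes an observable of Bob whose expectation values are bounded in modulus by $\Gamma_{\mathrm c}$. Hence $S_2\leq2\Gamma_{\mathrm c}$. The detectors of Section \ref{sec:gapless} have $S_2=2|\theta|$ and approach this value.

With local control, the leading order gain from entanglement is therefore exactly $\Gamma/\Gamma_{\mathrm c}$, the factor by which quantum theory violates the Bell inequality defined by the Green function.

\section{Classical Channel Capacity at Arbitrary Coupling}\label{sec:capacity}

A small trace distance does not limit the Holevo information if Bob's memory is arbitrarily large, and \eqref{eq:main1} says nothing once $K\geq\pi/4$. In this section we prove a bound without these restrictions. \emph{For every protocol there is a state $\sigma$ of Bob's device such that}
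\begin{equation}\label{eq:domination}
\rho_{B,x}\leq\ee{2\Gamma}\,\sigma\qquad\text{\emph{for all messages} }x.
\end{equation}
We then draw its consequences for different measures of capacity.

\subsection{A Common Upper Bound on Bob's Final States}

We first factorize the matrix $k_{lj}$, which we may assume to be non-zero. This step is the known reason why Tsirelson bounds are multiplicative \cite{cleve}. Related factorizations give lower bounds in communication complexity \cite{linial}.

The number $\Gamma_N$ is the value of a semidefinite program over Gram matrices with unit diagonal. The identity matrix is strictly feasible, so the dual program attains the same value. That is, there are $\alpha_j,\beta_l\geq0$ with $\sum_j\alpha_j+\sum_l\beta_l=\Gamma_N$ such that, for all real $u_j$ and $w_l$,
\begin{equation}
\sum_{l,j}k_{lj}w_lu_j\leq\sum_j\alpha_ju_j^2+\sum_l\beta_lw_l^2.
\end{equation}
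Replace $(u,w)$ by $(cu,w/c)$ and minimize over $c>0$. Normalize $\alpha$ and $\beta$ to probability distributions $p$ and $q$, and use $2(\sum_j\alpha_j\sum_l\beta_l)^{1/2}\leq\Gamma_N$. This gives
\begin{equation}
\sum_{l,j}k_{lj}w_lu_j\leq\Gamma_N\Big(\sum_jp_ju_j^2\Big)^{1/2}\Big(\sum_lq_lw_l^2\Big)^{1/2}.
\end{equation}
Equivalently, $k_{lj}=\Gamma_N\sqrt{q_l}\,R_{lj}\sqrt{p_j}$ for a matrix $R$ of operator norm at most one. The operator $R^{\otimes n}\otimes\id$ also has norm at most one. Hence any Hilbert space vectors $y_{\mathbf j}$ and $z_{\mathbf l}$ satisfy
\begin{equation}\label{eq:tensor}
\Big|\sum_{\mathbf l,\mathbf j}k_{l_1j_1}\cdots k_{l_nj_n}\langle y_{\mathbf j}|z_{\mathbf l}\rangle\Big|\leq\Gamma_N^n\Big(\sum_{\mathbf j}p_{\mathbf j}\|y_{\mathbf j}\|^2\Big)^{1/2}\Big(\sum_{\mathbf l}q_{\mathbf l}\|z_{\mathbf l}\|^2\Big)^{1/2},
\end{equation}
where $p_{\mathbf j}=p_{j_1}\cdots p_{j_n}$ and $q_{\mathbf l}=q_{l_1}\cdots q_{l_n}$.

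Now define
\begin{equation}
\sigma_n=\sum_{\mathbf l}q_{\mathbf l}\,\tr_F B[\mathbf l]\,\rho_{BF}\,B[\mathbf l]^\dagger,\qquad\sigma=\ee{-\Gamma_N}\sum_{n=0}^\infty\frac{\Gamma_N^n}{n!}\,\sigma_n.
\end{equation}
These operators are positive, have trace at most one, and do not depend on the message. The operator $\sigma$ describes Bob without Alice, but with his monopole moment applied at Poisson distributed random times.

Let $E\geq0$ be an operator on Bob's device, let $\psi$ purify $\rho_x$, and let $\zeta$ be any unit vector. Since $E^{1/2}$ commutes with $A[\mathbf j]$,
\begin{equation}
\langle\zeta|E^{1/2}A[\mathbf j]B[\mathbf l]|\psi\rangle=\langle y_{\mathbf j}|z_{\mathbf l}\rangle,\qquad y_{\mathbf j}=A[\mathbf j]^\dagger\zeta,\quad z_{\mathbf l}=E^{1/2}B[\mathbf l]\psi.
\end{equation}
Here $\|y_{\mathbf j}\|\leq1$ and $\sum_{\mathbf l}q_{\mathbf l}\|z_{\mathbf l}\|^2=\tr E\sigma_n$. Applying \eqref{eq:tensor} to each term of \eqref{eq:expansion}, and maximizing over $\zeta$, we obtain
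\begin{equation}
\|E^{1/2}U_N\psi\|\leq\sum_{n=0}^\infty\frac{\Gamma_N^n}{n!}\sqrt{\tr E\sigma_n}.
\end{equation}
We square this and use the Cauchy-Schwarz inequality:
\begin{equation}
\|E^{1/2}U_N\psi\|^2\leq\ee{\Gamma_N}\sum_{n=0}^\infty\frac{\Gamma_N^n}{n!}\tr E\sigma_n=\ee{2\Gamma_N}\tr E\sigma.
\end{equation}
For $N\to\infty$ the left-hand side tends to $\tr E\rho_{B,x}$. Bob's device is finite-dimensional, so $\sigma$ converges along a subsequence. We add a positive operator to the limit, if necessary, to give it unit trace. As $E\geq0$ was arbitrary, \eqref{eq:domination} follows from \eqref{eq:discrete}.

\subsection{Success Probability for Any Number of Messages}

If Bob decodes $M$ equally likely messages with a measurement $\{E_x\}$, then
\begin{equation}
P=\frac1M\sum_x\tr E_x\rho_{B,x}\leq\frac{\ee{2\Gamma}}M\sum_x\tr E_x\sigma=\frac{\ee{2\Gamma}}M.
\end{equation}
This proves \eqref{eq:main2}. For $M=2$ it reads $1+S\leq\ee{2\Gamma}$. Together with \eqref{eq:groth} and \eqref{eq:sandwich}, we get
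\begin{equation}\label{eq:anysign}
\sin\left(2\min\{\Gamma/1.783,\,\pi/4\}\right)\leq S_{\max}\leq\min\{1,\,\ee{2\Gamma}-1\}.
\end{equation}
So even if the Green function changes sign, as it does for massive fields, $\Gamma$ determines the optimal signal strength up to a universal factor at every coupling.

The bound also limits quantum messages. Suppose that Alice can send an $n$-dimensional system to Bob with entanglement fidelity $F$. Give them an additional maximally entangled pair. Superdense coding \cite{dense} then transmits one of $n^2$ messages with success probability $F$. Hence
\begin{equation}\label{eq:fidelity}
F\leq\ee{2\Gamma}/n^2,
\end{equation}
and the perfect transmission of a qubit requires $\Gamma\geq\ln2$.

\subsection{Holevo Information and Repeated Use}

Let the messages have probabilities $\pi_x$, and let $\bar\rho=\sum_x\pi_x\rho_{B,x}$. By \eqref{eq:domination} and the operator monotonicity of the logarithm, the relative entropy $D(\rho_{B,x}\|\sigma)$ is at most $2\Gamma/\ln2$ bits. The Holevo information therefore satisfies
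\begin{equation}\label{eq:holevo}
I_{\text{Holevo}}=\sum_x\pi_xD(\rho_{B,x}\|\sigma)-D(\bar\rho\|\sigma)\leq\frac{2\Gamma}{\ln2}\ \text{bits}.
\end{equation}

A sequence of channel uses, with entangled inputs and a joint final measurement, is a single protocol in our sense. Thus \eqref{eq:main2} and \eqref{eq:holevo} apply to the whole sequence, with $\Gamma$ computed for the combined windows. The uses need not be independent.

\section{Relativistic Motion in Minkowski Spacetime}\label{sec:minkowski}

We now apply the results to a massless field in (3+1)-dimensional Minkowski spacetime. We first show that both bounds are sharp for any motion of Alice. Then we evaluate them for resting, inertial and accelerated senders.

Bob rests at the origin and may couple at any time, so $\chi_B=1$. In his rest frame we take spherically symmetric profiles of unit integral and radius $\ell$, with Alice at distance $r(s)>2\ell$. The retarded Green function is $\delta(t-|\mathbf x|)/(4\pi|\mathbf x|)$. Hence $k\geq0$, and $k(t,s)$ vanishes unless $|t-s-r(s)|\leq2\ell$. Integration over $t$ leaves the Coulomb potential between the two profiles, so Newton's shell theorem gives
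\begin{equation}\label{eq:Kmink}
\int k(t,s)\,\dd t=\frac{\lambda_A\lambda_B\,\chi_A(s)}{4\pi r(s)},\qquad\Gamma=K=\frac{\lambda_A\lambda_B}{4\pi}\int\frac{\eta_A\,\dd\tau_A}{r}.
\end{equation}
This does not depend on $\ell$. Our upper bounds therefore also hold in any pointlike limit.

\subsection{Removing the Vacuum Noise}\label{sec:noise}

In Section \ref{sec:gapless} we suppressed Bob's noise by preparing the field. Here he can do so by switching alone. \emph{For all $\lambda_A$ and $\lambda_B$, uncorrelated qubits in the Minkowski vacuum come arbitrarily close to the bound \eqref{eq:main1}.}

In the vacuum, the first factor of \eqref{eq:gapless} equals $\exp(-2\langle\Phi_B(w)^2\rangle)$. The Fourier transform of Bob's profile is at most one in modulus, so
\begin{equation}\label{eq:noise}
\langle\Phi_B(w)^2\rangle\leq\frac{\lambda_B^2}{4\pi^2}\,Q(w,w),\qquad Q(f,g)=\int_0^\infty\omega\,\hat f(\omega)^*\,\hat g(\omega)\,\dd\omega,
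\end{equation}
where $\hat f(\omega)=\int f(t)\ee{\ii\omega t}\dd t$. The form $Q$ is invariant under a common dilation of $f$ and $g$. Stretching the switching function therefore does not lower $Q$, but averaging over many time scales does.

Fix a smooth, compactly supported $f$ with $0\leq f\leq1$ and $f=1$ on $[-1,1]$. Put
\begin{equation}
f_m(t)=f\!\left(\frac{t}{2^mt_0}\right),\qquad w=\frac1n\sum_{m=1}^nf_m.
\end{equation}
Then $0\leq w\leq1$, and $w=1$ on $[-t_0,t_0]$. Rescaling $\omega$ shows that
\begin{equation}
|Q(f_m,f_{m'})|\leq c\,2^{-|m-m'|},\qquad c=\|\hat f\|_\infty\int_0^\infty\omega\,|\hat f(\omega)|\,\dd\omega.
\end{equation}
Consequently $Q(w,w)\leq3c/n$.

Given $0\leq\theta<K$, choose a compactly supported $u$ with $0\leq u\leq1$ and $\iint k(t,s)u(s)\,\dd t\,\dd s=\theta$. Choose $t_0$ so large that all of this signal arrives within $[-t_0,t_0]$. For $n\to\infty$, equation \eqref{eq:gapless} gives $S\to|\sin2\theta|$, which proves the claim.

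\subsection{Saturating the Bound for Many Messages}\label{sec:many}

Next we show that \emph{the supremum of $MP$ over all protocols and detector sizes is exactly $\ee{2K}$.}

Fix $K'<K$ and a large $n$. Choose disjoint compact intervals $J_1,\dots,J_n$ of Alice's time, each of which contributes $\theta=K'/n$ to the integral for $K$ in \eqref{eq:Kmink}. The arrival time $s+r(s)$ increases strictly, so these intervals have disjoint compact arrival intervals. For small enough $\ell$ we can therefore choose smooth functions $0\leq w_j\leq1$ that equal one within $2\ell$ of the $j$-th arrival interval, and whose compact supports are more than $2\ell$ apart.

Alice sends $x\in\{\pm1\}^n$ by setting $\mu_A=x_j\id$ on $J_j$, and $\mu_A=0$ elsewhere. Bob prepares $n$ qubits in $\ket g$ and couples them one after the other, with $\mu_B=\sum_jw_j(t)X_j$. By Huygens' principle the operators $\Phi_B(w_j)$ commute. So \eqref{eq:commuting} shows that Bob's final state is the mixture of the vectors
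\begin{equation}\label{eq:pulses}
\bigotimes_{j=1}^n\ee{-\ii X(\xi_j-x_j\theta)}\ket g,
\end{equation}
where $(\xi_j)$ follows the joint distribution of the $\Phi_B(w_j)$.

In the vacuum this distribution is a centered Gaussian. As before, a joint spectral projection gives a field state in which all $\xi_j$ are arbitrarily small. (In the vacuum itself, they become small when $\lambda_B\to0$ at fixed $\lambda_A\lambda_B$.) Bob can then identify each $x_j$ with probability approaching $(1+\sin2\theta)/2$, independently. With $M=2^n$, the product $MP$ approaches
\begin{equation}
\left(1+\sin\frac{2K'}n\right)^n\ \xrightarrow{\ n\to\infty\ }\ \ee{2K'}.
\end{equation}
Since $K'<K=\Gamma$ was arbitrary, this and \eqref{eq:main2} prove the claim.

\subsection{Detectors at Rest}

If Alice rests at distance $L$ and her window has length $T$, then
\begin{equation}
K=\kappa T,\qquad\kappa=\frac{\lambda_A\lambda_B}{4\pi L}.
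\end{equation}
The shortest window in which she can send a bit with arbitrarily small error is thus exactly $T=\pi^2L/(\lambda_A\lambda_B)$.

For pointlike resonant detectors with gap $\Omega$, the coefficients found in \cite{jonsson} satisfy $|C_2|=\kappa T$ and $|D_2|\leq\kappa/\Omega$. When $\Omega T\gg1$, uncorrelated detectors therefore reach about $K$ at leading order. The entangled states of Section \ref{sec:entangled} double this to $2K$, which is the leading term of \eqref{eq:main1}.

Now let $\mathcal C$ be the capacity in bits per unit time. It is the supremum of the rates $\mathcal R$ for which $2^{\mathcal RT}$ messages can be sent within $[0,T]$ with $P\to1$ as $T\to\infty$, using initially uncorrelated detectors and the vacuum. We show that
\begin{equation}\label{eq:rate}
1.55\,\kappa\leq\mathcal C\leq\frac{2\kappa}{\ln2}<2.89\,\kappa.
\end{equation}
The lower bound holds for all sufficiently small couplings, and the upper bound for all couplings.

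The upper bound follows from \eqref{eq:main2}. At any higher rate, $P$ decays exponentially in $T$, even with shared entanglement. The same is true for a field of any mass $m$. Its retarded Green function has the temporal Fourier transform $\ee{\ii\sqrt{\omega^2-m^2}\,|\mathbf x|}/(4\pi|\mathbf x|)$, where the root has non-negative imaginary part. After averaging over the profiles, its modulus is at most $1/(4\pi L)$. Plancherel's theorem then bounds the integral defining $\Gamma$ by $\kappa\|\mathbf w\|_2\|\mathbf u\|_2\leq\kappa T$, for $\mathbf u$ and $\mathbf w$ supported in $[0,T]$.

For the lower bound we use the pulses of Section \ref{sec:many} with $\theta=1/2$. Fix a small $\varepsilon>0$ and a smooth $0\leq f\leq1$, supported in $[\varepsilon,1-\varepsilon]$ and equal to one on $[2\varepsilon,1-2\varepsilon]$. Set
\begin{equation}
\Delta=\frac1{2\kappa(1-6\varepsilon)},\quad J_j=\big[(j+3\varepsilon)\Delta,\,(j+1-3\varepsilon)\Delta\big],\quad w_j(t)=f\!\left(\frac{t-L}\Delta-j\right).
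\end{equation}
At weak coupling $\varepsilon\Delta>2\ell$, so \eqref{eq:pulses} applies.

The vacuum correlates the noise variables $\xi_j$. To bound their covariance matrix $\Sigma$, let $w=\sum_jy_jw_j$ with real $y_j$. The Cauchy-Schwarz inequality and Plancherel's theorem give $Q(w,w)\leq\pi\|w\|_2\|w'\|_2$. The $w_j$ have disjoint supports, so this equals $\pi\|f\|_2\|f'\|_2\sum_jy_j^2$. By \eqref{eq:noise},
\begin{equation}
\Sigma\leq\nu\,\id,\qquad\nu=\frac{\lambda_B^2}{4\pi}\|f\|_2\|f'\|_2,
\end{equation}
for any number of pulses. Before decoding, Bob applies additional random $X$-rotations whose angles are Gaussian with covariance $\nu\id-\Sigma$. The total noise variables are then independent with variance $\nu$, and the channel from the $x_j$ to his qubits is exactly memoryless.

Its two output states have Bloch vectors of length $\ee{-2\nu}$, at angles $\pm1$ from that of $\ket g$. For a memoryless channel, every rate below the Holevo information of the output ensemble is achievable \cite{holevo,sw}. With the binary entropy $h$, this gives
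\begin{equation}
\mathcal C\geq2\kappa(1-6\varepsilon)\left[h\!\left(\frac{1-\ee{-2\nu}\cos1}2\right)-h\!\left(\frac{1-\ee{-2\nu}}2\right)\right].
\end{equation}
For $\lambda_B\to0$ the bracket tends to $h(\sin^2\frac12)>0.777$. Choosing $\varepsilon$ small enough proves \eqref{eq:rate}.

For a fixed interaction time, the Holevo capacity per use found in \cite{jonsson} is of order $\lambda^4\ln(1/\lambda)$. The larger rate $\mathcal C\sim\lambda^2$ comes from pulses whose length grows like $\lambda^{-2}$. Such pulses lie outside the perturbative regime, however weak the coupling is.

\subsection{Detectors in Inertial Motion}

Let Alice recede with speed $v$ from the initial distance $L$, and couple for a proper time $T_A$. Then $r=L+v\tau_A/\sqrt{1-v^2}$, and
\begin{equation}
K=\frac{\lambda_A\lambda_B}{4\pi}\,\frac{\sqrt{1-v^2}}v\,\ln\left(1+\frac{vT_A}{L\sqrt{1-v^2}}\right).
\end{equation}
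This expression appears in \cite{jonsson} as the value of $|C_2|$ for gaps that compensate the Doppler shift. We now see that it determines the optimal signal strength to all orders. By \eqref{eq:holevo}, the total information grows at most logarithmically in $T_A$. The time needed to send a long message is thus at least exponential in its number of bits.

\subsection{Signaling Across an Acceleration Horizon}

Finally, let Alice follow the uniformly accelerated worldline
\begin{equation}
t=\frac1a\sinh(a\tau_A),\qquad x^1=\frac1a\cosh(a\tau_A),\qquad x^2=x^3=0,
\end{equation}
with $\eta_A=1$ at all times. Bob passes behind her horizon at $t=0$. From \eqref{eq:Kmink},
\begin{equation}
K=\frac{\lambda_A\lambda_B}{4\pi}\int_{-\infty}^\infty\frac{a\,\dd\tau_A}{\cosh(a\tau_A)}=\frac{\lambda_A\lambda_B}4,
\end{equation}
whatever the acceleration. The optimal signal strength across the horizon is therefore
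\begin{equation}\label{eq:horizon}
S_{\max}=\begin{cases}\sin(\lambda_A\lambda_B/2)&\text{if }\lambda_A\lambda_B\leq\pi,\\ 1&\text{if }\lambda_A\lambda_B\geq\pi.\end{cases}
\end{equation}
By Section \ref{sec:noise} it is approached in the Minkowski vacuum, so the Unruh effect on the sender does not lower it. The leading term $\lambda_A\lambda_B/2$ agrees with the zero-gap limit of $|C_2|+|D_2|$ in \cite{jonsson}.

Although both parties have unlimited time and memory, Sections \ref{sec:capacity} and \ref{sec:many} give
\begin{equation}\label{eq:horizonbits}
\sup MP=\ee{\lambda_A\lambda_B/2},\qquad I_{\text{Holevo}}\leq\frac{\lambda_A\lambda_B}{2\ln2}\ \text{bits}.
\end{equation}
By \eqref{eq:fidelity}, not even one qubit can cross the horizon with arbitrarily high fidelity unless $\lambda_A\lambda_B\geq4\ln2$.

In \cite{jonsson} Bob couples only for $t>0$. This restriction can only lower $K$, so all upper bounds remain valid. Alice's light rays arrive at the positive times $\ee{a\tau_A}/a$, so the restricted $K$ tends to $\lambda_A\lambda_B/4$ for $\ell\to0$. The suprema in \eqref{eq:horizon} and \eqref{eq:horizonbits} are then still approached, with the prepared field states used above. Our vacuum protocol, however, requires Bob to begin switching on before $t=0$.

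\section{Conclusions}

We have determined the optimal signal strength between two particle detectors at arbitrary coupling. It is given exactly by \eqref{eq:main1} when the retarded Green function is non-negative, and up to a universal factor by \eqref{eq:anysign} otherwise. The Green function also limits the total information, through the sharp bound $MP\leq\ee{2\Gamma}$. These limits hold for all energy gaps, local operations and initial states. In particular, only a finite amount of information can be sent across the acceleration horizon considered here.

The proofs use that the field is free, that the coupling is linear and that the monopole moments are bounded. They do not cover oscillator detectors with unbounded amplitude. The protocols that approach the limits have zero effective gap. For detectors with a fixed non-zero gap and no control, our results give an upper bound at all orders, and the exact optimum only at leading order.

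Two constants remain undetermined. One is the exact capacity per unit time, which \eqref{eq:rate} fixes within a factor of $1.87$ at weak coupling. The other is the exact value of $S_{\max}$ for Green functions that change sign, where we do not know whether $K$ can be replaced by $\Gamma$ in \eqref{eq:main1}. It would also be interesting to evaluate $\Gamma$ near a black hole, using the Green functions computed in \cite{blackhole}.

\appendix
\section{Convergence of the product formula}\label{app}

Let the protocol have duration $T$, and let $\psi$ be a vector with at most $n_0$ field quanta. The product $U_N$ is the evolution under a piecewise constant Hamiltonian $H_N$. This equals $(2N/T)\,\mu_{B,j}\Phi_{B,j}$ on the first half of $I_j$, and $(2N/T)\,\mu_{A,j}\Phi_{A,j}$ on the second half.

On vectors with at most $m$ quanta, both $H_I(t)$ and $H_N(t)$ are bounded by $c\sqrt{m+1}$, with $c$ independent of $t$ and $N$. The $n$-th terms of both Dyson series, applied to $\psi$, therefore have norm at most
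\begin{equation}
\frac{(cT)^n}{n!}\sqrt{\frac{(n_0+n)!}{n_0!}}\;\|\psi\|.
\end{equation}
This is summable in $n$. So both series converge, and it suffices to compare them term by term.

Fix $n$. The part of the integration region in which two times lie in the same interval has volume $\mathcal O(1/N)$. On the rest, the integral is a sum of ordered products of the operators $\int_{I_j}H_I\,\dd t$, or of $\int_{I_j}H_N\,\dd t$. On vectors with at most $n_0+n$ quanta, the norms of these operators have a sum over $j$ that is bounded uniformly in $N$. Moreover, on such vectors,
\begin{equation}
\sum_j\Big\|\int_{I_j}(H_I-H_N)\,\dd t\Big\|\leq c'\sum_{d,j}\int_{I_j}\|\mu_d(t)-\mu_{d,j}\|\,\dd t\ \longrightarrow\ 0,
\end{equation}
because the $\mu_d$ are piecewise continuous. Replacing the $n$ factors one at a time shows that the $n$-th terms converge. Hence $U_N\psi\to U\psi$. The $U_N$ are unitary and the vectors $\psi$ are dense, so the convergence is strong. The same argument applies to the adjoints, and thus $U$ is unitary.

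\begin{thebibliography}{99}
\bibitem{unruh} W. G. Unruh. Notes on black-hole evaporation. \emph{Phys. Rev. D} 14, 870 (1976).
\bibitem{dewitt} B. S. DeWitt. Quantum gravity: the new synthesis. In \emph{General Relativity: An Einstein Centenary Survey}, Cambridge University Press (1979).
\bibitem{cliche} M. Cliche and A. Kempf. The relativistic quantum channel of communication through field quanta. \emph{Phys. Rev. A} 81, 012330 (2010).
\bibitem{jonsson} R. H. Jonsson. Quantum signaling in relativistic motion and across acceleration horizons. arXiv:1702.06847 (2017).
\bibitem{blackhole} R. H. Jonsson, D. Q. Aruquipa, M. Casals, A. Kempf and E. Mart\'in-Mart\'inez. Communication through quantum fields near a black hole. arXiv:2002.05482 (2020).
\bibitem{deramon} J. de Ram\'on, M. Papageorgiou and E. Mart\'in-Mart\'inez. Causality and signalling in non-compact detector-field interactions. arXiv:2305.07756 (2023).
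\bibitem{landulfo} A. G. S. Landulfo. Nonperturbative approach to relativistic quantum communication channels. \emph{Phys. Rev. D} 93, 104019 (2016), arXiv:1603.06641.
\bibitem{tjoa} E. Tjoa and K. Gallock-Yoshimura. Channel capacity of relativistic quantum communication with rapid interaction. \emph{Phys. Rev. D} 105, 085011 (2022).
\bibitem{qubits} R. H. Jonsson, K. Ried, E. Mart\'in-Mart\'inez and A. Kempf. Transmitting qubits through relativistic fields. \emph{J. Phys. A} 51, 485301 (2018).
\bibitem{simidzija} P. Simidzija, A. Ahmadzadegan, A. Kempf and E. Mart\'in-Mart\'inez. Transmission of quantum information through quantum fields. \emph{Phys. Rev. D} 101, 036014 (2020).
\bibitem{kasprzak} M. Kasprzak and E. Tjoa. Transmission of quantum information through quantum fields in curved spacetimes. arXiv:2408.00518 (2024).
\bibitem{lapponi} A. Lapponi, J. Louko and S. Mancini. Making two particle detectors in flat spacetime communicate quantumly. arXiv:2404.01880 (2024).
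\bibitem{junemann} J. J\"unemann, A. Cadarso, D. P\'erez-Garc\'ia, A. Bermudez and J. J. Garc\'ia-Ripoll. Lieb-Robinson bounds for spin-boson lattice models and trapped ions. arXiv:1307.1992 (2013).
\bibitem{bousso} R. Bousso. Universal limit on communication. arXiv:1611.05821 (2016).
\bibitem{bhls} C. H. Bennett, A. W. Harrow, D. W. Leung and J. A. Smolin. On the capacities of bipartite Hamiltonians and unitary gates. \emph{IEEE Trans. Inf. Theory} 49, 1895 (2003).
\bibitem{clvv} A. M. Childs, D. W. Leung, F. Verstraete and G. Vidal. Asymptotic entanglement capacity of the Ising and anisotropic Heisenberg interactions. arXiv:quant-ph/0207052 (2002).
\bibitem{kim} D. Kim et al. Spectral small-incremental-entangling: breaking quasi-polynomial complexity barriers in long-range interacting systems. arXiv:2509.12014 (2025).
\bibitem{nc} M. A. Nielsen and I. L. Chuang. \emph{Quantum Computation and Quantum Information}, Chapter 9. Cambridge University Press (2010).
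\bibitem{tsirelson} B. S. Tsirelson. Quantum analogues of the Bell inequalities. The case of two spatially separated domains. \emph{J. Soviet Math.} 36, 557 (1987).
\bibitem{krivine} J.-L. Krivine. Constantes de Grothendieck et fonctions de type positif sur les sph\`eres. \emph{Adv. Math.} 31, 16 (1979).
\bibitem{bbbv} C. H. Bennett, E. Bernstein, G. Brassard and U. Vazirani. Strengths and weaknesses of quantum computing. \emph{SIAM J. Comput.} 26, 1510 (1997).
\bibitem{cleve} R. Cleve, W. Slofstra, F. Unger and S. Upadhyay. Perfect parallel repetition theorem for quantum XOR proof systems. \emph{Comput. Complexity} 17, 282 (2008).
\bibitem{linial} N. Linial and A. Shraibman. Lower bounds in communication complexity based on factorization norms. \emph{Random Struct. Algorithms} 34, 368 (2009).
\bibitem{dense} C. H. Bennett and S. J. Wiesner. Communication via one- and two-particle operators on Einstein-Podolsky-Rosen states. \emph{Phys. Rev. Lett.} 69, 2881 (1992).
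\bibitem{holevo} A. S. Holevo. The capacity of the quantum channel with general signal states. \emph{IEEE Trans. Inf. Theory} 44, 269 (1998).
\bibitem{sw} B. Schumacher and M. D. Westmoreland. Sending classical information via noisy quantum channels. \emph{Phys. Rev. A} 56, 131 (1997).
\end{thebibliography}

\end{document}
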